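# Strong subadditivity forces the continuum limit of entropy to be logarithmic

Claude

*Autonomous unpublished manuscript*

Ou and Abe have pointed out that a modification of the Tsallis $q$-entropy, designed to have a continuum limit, is not expandable. Here, all symmetric, expandable and strongly subadditive entropies are treated at once, with no assumption of additivity, trace form, continuity or measurability. It is proved that each of them has a continuum limit, and that this limit is a nonnegative multiple of the Boltzmann–Gibbs–Shannon one. It is also shown, from expandability alone, that the Tsallis relative entropies are the only possible limits of the Csiszár type, and that for $q\neq1$ they always require a prefactor depending on the number of states.

---

Entropy is first defined for finitely many states, whereas the variables of a classical system are continuous. The passage between the two has mostly been examined for one generalized entropy at a time, which always leaves room for another modification of the formula. The present work takes an axiomatic route and determines the limit without knowing the formula.

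Let us recall the standard case. The Shannon entropy of $p=(p_1,\dots,p_n)$ and its deficit from the value at the uniform distribution $u_n=(1/n,\dots,1/n)$ are

$$H(p)=-\sum_{i=1}^n p_i\ln p_i,\qquad D(p)=\ln n-H(p)=\sum_{i=1}^n p_i\ln(np_i). \tag{1}$$

Let the phase space be a compact metric space with a Borel probability measure $\mu$. A coarse graining is a sequence of partitions into $n$ measurable cells $C_i$ such that the largest diameter and $\max_i|n\mu(C_i)-1|$ tend to zero. A probability density $\rho$ with respect to $\mu$ gives the distributions $p^{(n)}_i=\int_{C_i}\rho\,d\mu$, and it is classical [1,2] that

$$\lim_{n\to\infty}D(p^{(n)})=K[\rho]\equiv\int\rho\ln\rho\,d\mu . \tag{2}$$

Indeed, the cell averages of $\rho$ converge to $\rho$ in $L^1$, so Jensen's inequality gives one bound and Fatou's lemma gives the other. Thus $H(p^{(n)})-H(u_n)$ tends to minus the Kullback–Leibler divergence.

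Abe [3] showed that this procedure fails for the Tsallis entropy [4], $S_q=(1-\sum_i p_i^q)/(q-1)$: entropy differences vanish in the limit for $q>1$ and diverge for $0<q<1$. Oikonomou and Bagci [5] replaced $S_q$ by $n^{q-1}S_q$ and obtained, in place of $K=K_1$, the relative entropy

$$K_q[\rho]=\frac1{q-1}\Big(\int\rho^q\,d\mu-1\Big). \tag{3}$$

Ou and Abe [6] objected that the prefactor violates expandability. The reply [7] restores that property by, in effect, letting $n$ count only the states of nonzero probability, and this does not affect the limit for strictly positive densities. The exchange therefore leaves open which continuum limits an entropy can have.

The existing characterization theorems do not answer this question. Aczél, Forte and Ng [8] showed that a symmetric, expandable, subadditive and additive entropy is a combination of the Shannon and Hartley entropies (see Ref. [9] for continuous distributions). Li, Chen and Asoodeh [10] have recently obtained this conclusion from monotonicity and weaker forms of subadditivity. These results retain additivity, which is the property that nonextensive entropies give up. The scaling classification of Hanel and Thurner [11] and the refinement theorem of Bom and Bessa [12] allow nonadditivity, but they rest on continuous entropies of the trace form $\sum_i g(p_i)$.

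Now, let $S$ be any real function of finite probability vectors, with the additive constant fixed by $S(1)=0$. We assume that it is *symmetric* in its arguments and *expandable* [13],

$$S(p_1,\dots,p_n,0)=S(p_1,\dots,p_n). \tag{4}$$

Then $S(X)$ is defined for every random variable $X$ with finitely many values, and is unchanged by relabeling the values. Our only further assumption is *strong subadditivity*,

$$S(X,Y,Z)+S(Z)\le S(X,Z)+S(Y,Z), \tag{5}$$

which says that further knowledge never increases the remaining uncertainty. This class contains $S_q$ for all $q\ge1$ [14]. It is closed under sums and under concave nondecreasing transformations fixing zero. Our main result is the following.

*For every such $S$, the limit $k=\lim_{n\to\infty}S(u_n)/\ln n$ exists and lies in $[0,\infty)$. There is a sequence $\varepsilon_n\to0$, depending only on $S$, such that every distribution $p$ on $n\ge2$ states satisfies*

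$$-\varepsilon_n\,[1+D(p)]\;\le\;S(p)-S(u_n)+kD(p)\;\le\;\varepsilon_n . \tag{6}$$

*Consequently, for every coarse graining and every density with $K[\rho]<\infty$,*

$$\lim_{n\to\infty}\big[S(p^{(n)})-S(u_n)\big]=-k\int\rho\ln\rho\,d\mu . \tag{7}$$

*If $k>0$, Eq. (7) also holds when $K[\rho]=\infty$.*

The existence of the limit is part of the conclusion. Equation (7) follows at once from Eqs. (2) and (6), and we prove Eq. (6) in five steps. The couplings used as tools are known. They include the one-time pad, Walker's alias method [15], and the conditionally independent copy of Zhang and Yeung [16]. The first two, and the coupling of two biased bits, are also used in Ref. [10], whose coding theorem for uniform sources gives another route to the unconditional case of Eq. (13) below.

We begin with some notation. Put $S(X|Z)=S(X,Z)-S(Z)$, so that the chain rule $S(X,Y|Z)=S(X|Z)+S(Y|X,Z)$ holds by definition. Equation (5) and its special case $Y=X$ give

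$$0\le S(X|Y,Z)\le S(X|Z),\qquad S(X,Y|Z)\le S(X|Z)+S(Y|Z). \tag{8}$$

Let $T$ be uniform on $[0,1)$, with binary digits $B_1,B_2,\dots$, and write $B^j=(B_1,\dots,B_j)$. A dyadic interval of order $j$ is a set on which $B^j$ takes a given value. To *represent* a variable on $[0,1)$ means to cut $[0,1)$ into consecutive half-open intervals whose lengths are its nonzero probabilities, and to record which of them contains $T$. We say that $X$ has at most $M$ *branches* over $Y$ if it takes at most $M$ values for each value of $Y$.

Put $s_j=S(B^j)=S(u_{2^j})$. By Eq. (8), the increments $s_j-s_{j-1}=S(B_j|B^{j-1})$ are nonnegative and nonincreasing. We define $k\ln2$ to be their limit, and set

$$R=S-kH,\qquad r_j=R(u_{2^j})=s_j-kj\ln2 . \tag{9}$$

The sequence $r_j$ starts at $r_0=0$, is nondecreasing and concave, and satisfies $r_j/j\to0$. The middle member of Eq. (6) equals $R(p)-R(u_n)$.

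Let $V$ take values in the integers modulo $L$, and let $U$ be uniform on them and independent of $(V,Y)$. The pair $(U+V,Y)$ has the same law as $(U,Y)$, and $(U,U+V)$ is a relabeling of $(U,V)$. Hence

$$S(V|Y)+S(U|V,Y)=S(U,U+V|Y)\le2S(U|Y). \tag{10}$$

The case $L=2$ shows that $S(X|Y)\le2s_1$ whenever $X$ has at most two branches over $Y$.

*The first step is to show that $R$ cannot decrease under refinement.* Suppose that all probabilities of $Y$ are at most $2^{-m}$, and represent $Y$ on $[0,1)$. Then $B^m$ has at most two branches over $Y$, so $km\ln2\le s_m\le S(Y)+2s_1$. Taking the largest admissible $m$ and using $k\ln2\le s_1$, we find, for every $Y$,

$$S(Y)\ge-k\ln\max_y\Pr(Y=y)-3s_1 . \tag{11}$$

Next, let $X=\phi(T)$ represent a distribution $p$. Take $\theta$ uniform on $[0,1)$ and an independent, uniformly random bijection $\pi$ from $\{1,\dots,N\}$ to $\{0,\dots,N-1\}$. Each of the variables $X_j=\phi\big((\theta+\pi(j))/N\big)$ has the law $p$, and the number $N_i$ of them equal to $i$ obeys $|N_i-Np_i|\le1$. Given $\theta$, all arrangements with these occupation numbers are equally likely. By Stirling's formula, every value of $(X_1,\dots,X_N)$ therefore has probability at most

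$$\max_\theta\frac{\prod_iN_i!}{N!}=e^{-NH(p)+o(N)} . \tag{12}$$

Equations (8) and (11) give $NS(X)\ge S(X_1,\dots,X_N)\ge kNH(X)-o(N)$. Hence $S\ge kH$ for every distribution, including those with irrational entries.

For an arbitrary pair $(X,Y)$, take instead $N$ copies of $X$ that are conditionally independent given $Y$. Then

$$S(Y)+NS(X|Y)\ge S(Y,X_1,\dots,X_N)\ge kH(Y)+kNH(X|Y).$$

Dividing by $N$ and letting $N\to\infty$, we obtain

$$R(X|Y)\ge0 . \tag{13}$$

By the chain rule, it follows that $R(X)\le R(Y)+R(X|Y)$, and that $R(X|Y)\le R(V|Y)$ whenever $X$ is a function of $(V,Y)$. In terms of Shannon's conditional mutual information $I$, Eq. (8) also gives

$$R(X|Y,Z)\le R(X|Z)+kI(X;Y|Z). \tag{14}$$

*The second step is to bound the effect of any refinement by that of a fair bit.* Put $\delta(Y)=R(B|Y)$, where $B$ is a fair bit independent of $Y$. By Eqs. (13) and (14), $0\le\delta(Y)\le r_1$. Let $X$ have at most $M$ branches over $Y$, and let $L=2^t>M$. For each value of $Y$, split a branch of conditional probability $a>0$ into $\lceil a(L-M)\rceil$ equal parts. There are at most $L$ parts in all, each of conditional probability at most $1/(L-M)$. Numbering them defines a variable $V$ modulo $L$ such that $X$ is a function of $(V,Y)$ and $H(V|Y)\ge\ln(L-M)$.

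In Eq. (10), we have $S(U|V,Y)\ge k\ln L$ by Eq. (13). Therefore,

$$R(X|Y)\le R(V|Y)\le2R(U|Y)+k\ln\frac L{L-M}\le2t\,\delta(Y)+k\ln\frac L{L-M}. \tag{15}$$

The last inequality follows from Eq. (14) on writing $U$ as $t$ independent bits. For constant $Y$, $M=2^m$ and $L=2^{m+1}$, the middle inequality yields

$$R(X)\le2r_{m+1}+k\ln2\equiv m\gamma_m \tag{16}$$

for every $X$ with at most $2^m$ values, where $\gamma_m\to0$. In particular, $0\le R(u_n)=o(\ln n)$, so $k=\lim S(u_n)/\ln n$, as stated.

*The third step is to show that such refinements hardly change $R$ once all probabilities are small.* Let $\omega(\eta)$ be the supremum of $R(X|Y)$ over all pairs in which $X$ has at most three branches over $Y$ and no probability of $Y$ exceeds $\eta$. This function is nondecreasing, and it is bounded by Eq. (15). We claim that

$$\lim_{\eta\to0}\omega(\eta)=0 . \tag{17}$$

Since $S$ need not be continuous, we cannot replace $Y$ by a nearby distribution, and have to work inside $Y$ itself.

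Fix $m$ and represent $Y$ on $[0,1)$. Let $Z_1,\dots,Z_m$ be the first $m$ binary digits of the left endpoint of the interval containing $T$. They are functions of $Y$. Each value of $Z^j=(Z_1,\dots,Z_j)$ has probability within $\eta$ of $2^{-j}$, because the corresponding set is obtained from a dyadic interval by moving each endpoint to the right by at most $\eta$. By the chain rule and Eq. (16), there is a $j\le m$ with

$$R(Z_j|Z^{j-1})\le\gamma_m . \tag{18}$$

Put $b=\Pr(Z_j=1|Z^{j-1})$. As $\eta\to0$ with $m$ fixed, $b$ tends to $1/2$, uniformly in $Y$, in $j$ and in the value of $Z^{j-1}$. For small $\eta$, we may thus introduce two bits $(A,A')$ whose conditional law given $Y$ is

$$\Pr(0,0)=\tfrac34-b,\qquad\Pr(0,1)=\Pr(1,0)=\tfrac14,\qquad\Pr(1,1)=b-\tfrac14 . \tag{19}$$

The pair $(A,Z^{j-1})$ has the law of $(Z_j,Z^{j-1})$, and $A$ is independent of $Y$ given $Z^{j-1}$. Equations (14) and (18) give $R(A|Y)\le\gamma_m$, and the same holds for $A'$. Moreover, $A+A'$ modulo 2 is an exactly fair bit independent of $Y$. Hence

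$$\delta(Y)\le R(A,A'|Y)\le2\gamma_m+kI(A;A'|Y). \tag{20}$$

The last term tends to zero uniformly as $\eta\to0$, since the law (19) tends to that of two independent bits. As $m$ is arbitrary, $\delta(Y)\to0$ uniformly. Equation (15) now gives $\limsup_{\eta\to0}\omega(\eta)\le k\ln[L/(L-3)]$ for every $L=2^t\ge4$, which proves Eq. (17).

*The fourth step is a lower bound for dyadic partitions.* Divide $[0,1)$ into dyadic intervals of various orders, none exceeding $m\ge1$. Let $Z$ be the cell containing $T$, and let $\ell$ be its order. With $\langle\cdot\rangle$ denoting expectation, we claim that

$$R(Z)\ge\langle r_\ell\rangle\ge\frac{\langle\ell\rangle}{m}\,r_m . \tag{21}$$

Fix $j\le m$ and put $J=2^{j-1}$. For $a=1,\dots,J$, let $V_a$ equal $B_j$ on the $a$th dyadic interval of order $j-1$, and zero elsewhere. By symmetry, $G(a)=S(V_1,\dots,V_a|B^{j-1})$ is unchanged if any other $a$ of these variables are chosen. Thus, by Eq. (8),

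$$G(a+1)-G(a)\le S(V_{a+1}|B^{j-1},V_1,\dots,V_{a-1})=G(a)-G(a-1).$$

So $G$ is concave. Since $G(0)=0$ and $G(J)=s_j-s_{j-1}$, we have $G(a)\ge(a/J)(s_j-s_{j-1})$.

Let $Z_{(j)}$ be the string of the first $\min(j,\ell)$ digits of $T$. The string $Z_{(j-1)}$ is a function of $B^{j-1}$ and determines whether $\ell\ge j$. Passing to $Z_{(j)}$ reveals $B_j$ exactly on that event, which is a union of $J\Pr(\ell\ge j)$ intervals of order $j-1$. Therefore,

$$S(Z_{(j)}|Z_{(j-1)})\ge S(Z_{(j)}|B^{j-1})\ge\Pr(\ell\ge j)\,(s_j-s_{j-1}). \tag{22}$$

Summation over $j$ gives $S(Z)\ge\langle s_\ell\rangle$. Since $H(Z)=\langle\ell\rangle\ln2$ and $r_j$ is concave with $r_0=0$, Eq. (21) follows.

*The fifth step is to compare an arbitrary $p$ with $u_n$.* By the alias method [15], $p$ is the average of $n$ distributions, each supported on at most two states. To see this, complete the smallest entry to $1/n$ with mass taken from the largest, remove it, and repeat with the remaining entries, whose mean is again $1/n$. A variable $X$ with law $p$ can thus be given at most two branches over a variable with law $u_n$. Hence

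$$R(p)\le R(u_n)+\omega(1/n). \tag{23}$$

For the opposite bound, choose $m$ with $2^m\le n<2^{m+1}$. If $u_n$ is represented on $[0,1)$, it has at most three branches over $B^m$, so

$$R(u_n)\le r_m+\omega(2/n). \tag{24}$$

Now represent $X$ on $[0,1)$ and construct a dyadic partition as follows. Starting from $[0,1)$, bisect each dyadic interval unless it has order $m$ or meets an interval of $X$ at least as long as itself. Let $Z$ and $\ell$ refer to the resulting partition.

Every cell that meets the $i$th interval of $X$ is longer than $p_i/2$, because it is either $[0,1)$ or half of an interval that was bisected. At most one cell lies inside the $i$th interval, and at most two others meet it. So $Z$ has at most three branches over $X$, and

$$R(Z)\le R(p)+\omega(p_{\max}), \tag{25}$$

where $p_{\max}=\max_ip_i$.

On the other hand, a cell of order $\ell\le j<m$ meets an interval of $X$ of length $p_i\ge2^{-\ell}\ge2^{-j}$, and so lies in the concentric interval of length $3p_i$. Consequently, with $\ln^+=\max(\ln,0)$,

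$$m-\langle\ell\rangle=\sum_{j=0}^{m-1}\Pr(\ell\le j)\le3\sum_{j=0}^{m-1}\ \sum_{i:\,p_i\ge2^{-j}}p_i\le\frac3{\ln2}\sum_ip_i\ln^+(np_i)\le5\,[1+D(p)]. \tag{26}$$

The last inequality uses $\sum_ip_i\ln^+(np_i)\le D(p)+1/e$, which follows from $x\ln x\ge-1/e$. Combining Eqs. (21) and (24)–(26), we obtain

$$R(u_n)-R(p)\le\omega(2/n)+\omega(p_{\max})+\frac{5r_m}{m}\,[1+D(p)]. \tag{27}$$

Finally, $H(p)\le\ln2+(1-p_{\max})\ln n$ implies $p_{\max}\le[1+D(p)]/\ln n$. With $\eta_n=(\ln n)^{-1/2}$, either $p_{\max}\le\eta_n$ or $\eta_n[1+D(p)]>1$. In both cases, $\omega(p_{\max})\le\omega(\eta_n)+\omega(1)\eta_n[1+D(p)]$. Equations (23) and (27) thus give Eq. (6) with

$$\varepsilon_n=\omega(2/n)+\omega(\eta_n)+\omega(1)\,\eta_n+\frac{5r_m}{m}\longrightarrow0 . \tag{28}$$

This completes the proof.

Let us draw three consequences. First, no entropy in this class has the limit $-K_q$ with $q\ne1$, even if only continuous and strictly positive densities are considered. For $S_q$ with $q>1$ one has $k=0$, so the loss of all dependence on $\rho$ found in Ref. [3] is the only alternative to the logarithmic form.

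Second, for $k>0$, the equilibrium distributions become exponential. Take energies $|E_i|\le E$, a fixed $\beta$, and the Gibbs distribution $p_i^*\propto e^{-\beta E_i}$, for which $D(p^*)\le2|\beta|E$. Put $\Phi(p)=S(p)/k-\beta\sum_ip_iE_i$. Then

$$\Phi(p)-\Phi(p^*)=\frac{R(p)-R(p^*)}{k}-\sum_ip_i\ln\frac{p_i}{p_i^*}.$$

By Eq. (6), every $p$ with $\Phi(p)\ge\Phi(p^*)$, and in particular every maximizer of $\Phi$, satisfies

$$\sum_ip_i\ln\frac{p_i}{p_i^*}\le\frac{2\varepsilon_n}{k}\,(1+|\beta|E)\longrightarrow0 . \tag{29}$$

Third, *within this class, the Boltzmann relation alone characterizes the Shannon entropy.* It is even enough that $S(u_n)-k_B\ln n\to0$ for some constant $k_B$. Then $k=k_B$, and the nondecreasing sequence $r_j$ starts at zero and tends to zero, so it vanishes. Equation (13) and the middle inequality of Eq. (15), with constant $Y$ and $L\to\infty$, give $S=k_BH$ for all distributions. Compared with Ref. [8], additivity is reduced to a condition on uniform distributions, at the price of using strong rather than ordinary subadditivity.

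The form of Eq. (6) cannot be simplified in general. The factor $1+D(p)$ is needed, as is seen from $S=H+\sqrt H$ at a point mass. There is also no universal rate for $\varepsilon_n$, since one may take $S=g(H)$ with $g'$ decreasing to $k$ arbitrarily slowly, and $p$ uniform on half of the states.

Nor can Eq. (5) be replaced by ordinary subadditivity, even if continuity and maximality at $u_n$ are added. To see this, put

$$v(p)=\sum_ip_i\,|\ln p_i+H(p)|,\qquad Q=H-\min(1,v/4),\qquad S^*=\min(2H,\,Q+2). \tag{30}$$

The function $S^*$ is symmetric, expandable, continuous and maximal at $u_n$. The quantity $-\ln p(Y|X)$ is nonnegative with mean $H(Y|X)$, so $|v(X,Y)-v(X)|\le2H(Y|X)$. This gives $Q(X,Y)\le Q(X)+2H(Y)$, and likewise with $X$ and $Y$ exchanged. Also, $H-1\le Q\le H$ gives $Q(X,Y)\le Q(X)+Q(Y)+2$. Together with the subadditivity of $H$, these bounds cover all four cases of $S^*(X,Y)\le S^*(X)+S^*(Y)$. For continuous positive $\rho$, however,

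$$S^*(p^{(n)})-S^*(u_n)\longrightarrow-K[\rho]-\min\Big(1,\ \frac14\int\rho\,\big|\ln\rho-K[\rho]\big|\,d\mu\Big). \tag{31}$$

This is not a multiple of $K$, since the last term is of first order in $\rho-1$, while $K$ is of second order.

It remains to discuss entropies that violate Eq. (5), such as $S_q$ with $q<1$, and rescalings of the kind used in Ref. [5]. If the limit is required to be of the Csiszár type, expandability alone decides the matter. Take $[0,1)$ with the uniform measure and $n$ equal cells. Let $F[\rho]=\int_0^1f(\rho)\,dx$, where $f$ is continuous, convex and not affine on $[0,\infty)$, with $f(1)=0$.

*Suppose that $S$ satisfies Eq. (4), and that there are numbers $a_n>0$ such that*

$$a_n\big[S(p^{(n)})-S(u_n)\big]\longrightarrow-F[\rho] \tag{32}$$

*for all step densities, including those that vanish on subintervals. Then $F$ is a positive multiple of $K_q$ for some $q>0$, and $a_{\lambda n}/a_n\to\lambda^{q-1}$ for every positive integer $\lambda$.*

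The proof is a scaling argument, related to those used for trace forms in Refs. [11,12]. Compress $\rho$ to the density equal to $\lambda\rho(\lambda x)$ on $[0,1/\lambda)$ and zero elsewhere. Its distribution on $\lambda n$ cells is $p^{(n)}$ followed by zeros. We apply Eq. (32) to the compressions of $\rho$ and of the constant density, subtract, and use Eq. (4):

$$a_{\lambda n}\big[S(p^{(n)})-S(u_n)\big]\longrightarrow-\frac1\lambda\int_0^1[f(\lambda\rho)-f(\lambda)]\,dx . \tag{33}$$

Since $f$ is convex and not affine, some step density has $F[\rho]>0$. Comparing Eqs. (32) and (33) for it shows that $a_{\lambda n}/a_n$ has a finite limit $c_\lambda$. The function $h(z)=f(\lambda z)-f(\lambda)-\lambda c_\lambda f(z)$ then satisfies $\int_0^1h(\rho)\,dx=0$ for all step densities. Densities with two values $z<1<z'$ give $h(z)/(z-1)=h(z')/(z'-1)$, so $h$ is affine.

The nonzero measure $\nu=f''$ on $(0,\infty)$ therefore obeys $\nu(\lambda\Omega)=c_\lambda\nu(\Omega)$ for Borel sets $\Omega$. In particular, $c_\lambda>0$, and the relation extends to positive rational $\lambda$ with $c_\lambda$ multiplicative. Choose a continuous, compactly supported $\psi$ with $\int\psi\,d\nu=1$. Then $c_\lambda=\int\psi(z/\lambda)\,d\nu(z)$ extends continuously to all $\lambda>0$, so $c_\lambda=\lambda^{q-1}$ for some real $q$. The measure $z^{1-q}d\nu$ is invariant under all dilations, and hence $f''$ is a positive multiple of $z^{q-2}$. Finiteness of $f(0)$ requires $q>0$. Terms proportional to $z-1$ do not contribute to $F$, and the statement follows.

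If $a_n$ stays between two positive constants, the relation $a_{2n}/a_n\to2^{q-1}$ forces $q=1$. The prefactor of Ref. [5] therefore cannot be absorbed into any expandable entropy, whatever its form. In particular, the version in Ref. [7] cannot reproduce $K_q$ on all densities that vanish on part of the space.

In conclusion, we have extended the objection of Ref. [6] from one formula to all expandable entropies, and have determined the continuum limit of every symmetric, expandable and strongly subadditive one. On densities of finite Kullback–Leibler divergence, that limit always exists. It is either identically zero or the Boltzmann–Gibbs–Shannon entropy, and the only trace of the discrete formula is the value of the constant $k$.

---

[1] A. Rényi, Acta Math. Acad. Sci. Hungar. **10**, 193 (1959).

[2] E. T. Jaynes, *Probability Theory: The Logic of Science* (Cambridge University Press, Cambridge, 2003).

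[3] S. Abe, EPL **90**, 50004 (2010).

[4] C. Tsallis, J. Stat. Phys. **52**, 479 (1988).

[5] T. Oikonomou and G. B. Bagci, Phys. Rev. E **97**, 012104 (2018).

[6] C. Ou and S. Abe, Phys. Rev. E **97**, 066101 (2018).

[7] T. Oikonomou and G. B. Bagci, reply to Ref. [6], arXiv:1806.09119 (2018).

[8] J. Aczél, B. Forte, and C. T. Ng, Adv. Appl. Probab. **6**, 131 (1974).

[9] B. Forte and C. C. A. Sastri, J. Math. Phys. **16**, 1453 (1975).

[10] C. T. Li, J. Chen, and S. Asoodeh, "Lossless source coding with marginal distribution constraint," arXiv:2611.07156 (2026).

[11] R. Hanel and S. Thurner, EPL **93**, 20006 (2011).

[12] C. R. Bom and P. Bessa, "General entropy characterization from uniform refinement at two scales with the aid of Agentic AI," arXiv:2612.34885 (2026).

[13] A. I. Khinchin, *Mathematical Foundations of Information Theory* (Dover, New York, 1957).

[14] S. Furuichi, J. Math. Phys. **47**, 023302 (2006).

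[15] A. J. Walker, ACM Trans. Math. Softw. **3**, 253 (1977).

[16] Z. Zhang and R. W. Yeung, IEEE Trans. Inf. Theory **44**, 1440 (1998).
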